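\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\muhat}{{\bm\mu}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\qm}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Split flags and Kac polynomials]{Split flags and Kac polynomials
of supernova quivers}
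\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gunnells, Letellier and
Rodriguez Villegas which expresses Kac polynomials of supernova quivers
both as numbers of torus orbits and as sums over inversion graphs. The
proof counts in two ways the flags that are split by a coloring of the
coordinates. It uses only linear algebra and $q$-multinomial
coefficients, and requires no normal forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Kac polynomials and torus orbits}
Let $\calF$ be a product of $k$ partial flag varieties of $\GL_r$, let
$T\subset\GL_r$ be the diagonal torus and let $Z_r\subset T$ be the
group of scalars. The block sizes of the $k$ factors determine a
\emph{supernova quiver} $\Gamma$ and a dimension vector $\bv$, see
\S\ref{quiver}. The Kac polynomial $A_{\Gamma,\bv}(q)$ counts, up to
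isomorphism, the absolutely indecomposable representations of dimension
$\bv$ over $\F_q$ \cite{kac}. Gunnells, Letellier and Rodriguez Villegas
\cite[Theorems 3.14 and 3.15]{GLV} proved that
\begin{equation}\label{eq:intro}
A_{\Gamma,\bv}(q)=E^T(q)=\sum_{\w}R_\w(q).
\end{equation}
Here $E^T(q)$ is the number of $T$-orbits in $\calF$ over $\F_q$ with
stabilizer $Z_r$, and $R_\w(q)$ enumerates the connected spanning
subgraphs of a certain \emph{inversion graph} $K_\w$.

By a theorem of Tutte \cite{tutte}, formula \eqref{eq:intro} shows that
$A_{\Gamma,\bv}$ has non-negative coefficients. For general quivers this
positivity was conjectured by Kac. It was established through cohomology
by Crawley-Boevey and Van den Bergh \cite{CBVdB} for indivisible
dimension vectors, and by Hausel, Letellier and Rodriguez Villegas
\cite{HLV} for all of them. For the dimension vector $(1,\dots,1)$ the
link with the Tutte polynomial goes back to Hausel and Sturmfels
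\cite{HS}; see also \cite[\S3]{AMV}.

\subsection{Colorings}
The proof of \eqref{eq:intro} in \cite{GLV} attaches a graph to each
individual representation. The matrices are brought to parabolic row
echelon form, completed to invertible matrices, and factored into root
subgroups by the Bruhat decomposition. The non-trivial factors are the
edges of the graph. One then computes stabilizers in these coordinates
and applies Kac's unipotency criterion for absolute indecomposability.

In this paper we prove \eqref{eq:intro} without any of these steps
(Theorem \ref{main}). A point of $\calF$ has connected components, just
as a graph does, and the connected points give the indecomposable
representations. Now the number of connected objects in a finite family
is the coefficient of $n$ in the number of objects whose components are
colored with $n$ colors. If we fix the coloring of $\{1,\dots,r\}$
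first, connectedness disappears from the problem. What is left, for
flags and for graphs alike, is the same sum of products of
$q$-multinomial coefficients.

The argument does not produce the normal forms of \cite{GLV}. On the
other hand, it does not need $\bv$ to lie in the fundamental region, and
it shows that the order of the blocks is irrelevant. It also yields the
version of \eqref{eq:intro} for a single Schubert cell (\S\ref{cells})
and the generating function of \cite[\S5]{GLV} (\S\ref{gf}).

\subsection{Related work}
The passage from representations to flags is taken from
\cite[Propositions 3.8 and 3.9]{GLV}; we reprove it without coordinates.
For a single subspace, our components are those of the associated
matroid, and their description by a stabilizing algebra is familiar in
coding theory \cite{rand}. On the side of graphs, the double count is
the expansion of the Potts model due to Fortuin and Kasteleyn \cite{FK}.
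It is a form of the exponential formula (see Scott and Sokal \cite{SS}),
which was used to relate quivers to connected graphs by Helleloid and
Rodriguez Villegas \cite{HV} and by Mozgovoy and Reineke \cite{MR}. Our
contribution is to apply the same count to flags, and to see that this
proves \eqref{eq:intro}.

\section{Supernova quivers and flags}

\subsection{Generalities on flags}\label{flags}
Fix a field $\kappa$ and integers $r,k\geq1$. We write
$[r]=\{1,\dots,r\}$ and denote by $\epsilon_1,\dots,\epsilon_r$ the
standard basis of $\kappa^r$. A \emph{composition} of $l$ is a sequence
$m=(m_1,\dots,m_d)$ of non-negative integers with sum $|m|=l$. A
\emph{flag of type $m$} in an $l$-dimensional space $V$ is a chain
$$
V=F_0\supset F_1\supset\cdots\supset F_d=0,\qquad
\dim F_{j-1}/F_j=m_j.
$$
For a tuple $\m=(m^1,\dots,m^k)$ of compositions of $r$, let $\calF_\m$
be the set of tuples $F=(F^1,\dots,F^k)$ in which $F^i$ is a flag of
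type $m^i$ in $\kappa^r$.

\begin{definition}
Let $D(F)$ be the algebra of diagonal matrices $t=(t_1,\dots,t_r)$ that
map every $F^i_j$ into itself. Write $a\sim b$ if $t_a=t_b$ for all
$t\in D(F)$. The classes of this relation on $[r]$ are the
\emph{components} of $F$, and $c(F)$ is their number. We call $F$
\emph{connected} if $c(F)=1$.
\end{definition}

\begin{lemma}\label{algebra}
The algebra $D(F)$ consists of all diagonal matrices that are constant
on each component. In particular $D(F)\simeq\kappa^{c(F)}$.
\end{lemma}

\begin{proof}
Fix $a$. For each $b\not\sim a$ choose $t\in D(F)$ with $t_a\neq t_b$
and form $(t-t_b)/(t_a-t_b)\in D(F)$. The product of these elements is
$1$ on the component of $a$ and $0$ elsewhere.
\end{proof}

As $D(F)$ is defined by linear equations, its dimension $c(F)$ is
unchanged by field extension. The stabilizer of $F$ in $T$ is the torus
of units of $D(F)$, so it equals $Z_r$ exactly when $F$ is
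connected.\footnote{Stabilizers are understood as algebraic groups. This
matters only over $\F_2$, where $T$ has a single rational point.} We
denote by $E^T_\m(q)$ the number of $T(\F_q)$-orbits of such points of
$\calF_\m(\F_q)$. Each of these orbits has $(q-1)^{r-1}$ elements, so
\begin{equation}\label{eq:orbits}
(q-1)^{r-1}E^T_\m(q)=\#\{F\in\calF_\m(\F_q)\mid c(F)=1\}.
\end{equation}

\subsection{Representations of supernova quivers}\label{quiver}
Given $s_1,\dots,s_k\geq0$, the complete bipartite supernova quiver
$\Gamma$ has vertices $(a)$ for $a\in[r]$, and $(i;j)$ for $i\in[k]$ and
$0\leq j\leq s_i$. Its arrows are
$$
(a)\longrightarrow(i;0)\longleftarrow(i;1)\longleftarrow\cdots
\longleftarrow(i;s_i).
$$
Let $\muhat=(\mu^1,\dots,\mu^k)$, where
$\mu^i=(\mu^i_1,\dots,\mu^i_{s_i+1})$ is any composition with
$|\mu^i|\leq r$. (In \cite[\S3.2]{GLV} it is a partition with
$|\mu^i|+\mu^i_1\leq r$.) The dimension vector $\bv_\muhat$ is $1$ at
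each $(a)$ and $\mu^i_{j+1}+\dots+\mu^i_{s_i+1}$ at $(i;j)$. Put
$$
\tilde\mu^i:=(\mu^i_1,\dots,\mu^i_{s_i+1},\,r-|\mu^i|),\qquad
\tilde\muhat:=(\tilde\mu^1,\dots,\tilde\mu^k).
$$
Each $F\in\calF_{\tilde\muhat}$ defines a representation $M(F)$ of
dimension $\bv_\muhat$. It has the line $\kappa\epsilon_a$ at $(a)$, the
space $F^i_j/F^i_{s_i+1}$ at $(i;j)$, and the maps induced by the
identity of $\kappa^r$.

\begin{lemma}\label{onto}
Every indecomposable representation of $\Gamma$ of dimension
$\bv_\muhat$ is isomorphic to some $M(F)$.
\end{lemma}

\begin{proof}
Identify the space at $(a)$ with $\kappa\epsilon_a$. For a fixed $i$ the
representation gives maps
$$
\kappa^r\overset{f}{\longrightarrow}V_0\longleftarrow V_1
\longleftarrow\cdots\longleftarrow V_s,\qquad s=s_i.
$$
Let $U_p$ be a subspace of some $V_p$, with preimages $U_j\subset V_j$
for $j\geq p$. For $j=s,s-1,\dots,p$ in turn, choose a complement $C_j$
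of $U_j$ containing the image of $C_{j+1}$ (where $C_{s+1}=0$). This is
possible because that image meets $U_j$ trivially.

If $p\geq1$ and $U_p=\ker(V_p\to V_{p-1})$, then the $U_j$ form a direct
summand of the representation, complemented by the $C_j$ and the full
spaces at all other vertices. If $p=0$ and $U_0=f(\kappa^r)$, the same
holds with the roles of $U_j$ and $C_j$ exchanged. In both cases the
summand vanishes at the vertex $(1)$, so it is zero by
indecomposability. Hence the maps $V_p\to V_{p-1}$ are injective and $f$
is surjective. Regard the $V_j$ as subspaces of $V_0$, set $V_{s+1}=0$,
and put $F^i_j=f^{-1}(V_j)$ for $j\leq s+1$. Then $f$ induces the
required isomorphisms $F^i_j/F^i_{s+1}\simeq V_j$.
\end{proof}

\begin{proposition}\label{dictionary}
The map $F\mapsto M(F)$ induces a bijection from the $T$-orbits of
connected points of $\calF_{\tilde\muhat}$ to the isomorphism classes of
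absolutely indecomposable representations of dimension $\bv_\muhat$.
Hence $A_{\Gamma,\bv_\muhat}(q)=E^T_{\tilde\muhat}(q)$.
\end{proposition}

\begin{proof}
At the vertices $(a)$, a morphism $M(F)\to M(G)$ is a diagonal matrix
$t$. At $(i;0)$ it must be the map induced by $t$, and at $(i;j)$ the
restriction of that map. Therefore
$$
\Hom(M(F),M(G))=\{t\text{ diagonal}\mid tF^i_j\subset G^i_j
\text{ for all }i,j\}.
$$
It follows that $M(F)\simeq M(G)$ if and only if $G\in TF$, and that
$\End M(F)=D(F)\simeq\kappa^{c(F)}$. So $M(F)$ is indecomposable if and
only if $c(F)=1$. This condition persists under field extension, and
Lemma \ref{onto} finishes the proof.
\end{proof}

\section{Kac polynomials of supernova quivers}

\subsection{Words and inversion graphs}
From now on $\kappa=\F_q$. For a composition $m=(m_1,\dots,m_d)$ of $l$,
let $W_m$ be the set of \emph{words} $w\colon[l]\to[d]$ in which each
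letter $j$ occurs $m_j$ times. An \emph{inversion} of $w$ is a pair
$a<b$ with $w(a)>w(b)$, and $\inv(w)$ is the number of inversions. Put
$$
\qm{l}{m}:=\frac{(q)_l}{(q)_{m_1}\cdots(q)_{m_d}},\qquad
(q)_l:=(q-1)(q^2-1)\cdots(q^l-1).
$$
The next lemma is classical; the part about words is due to MacMahon
\cite{macmahon}.

\begin{lemma}\label{multinomial}
The number of flags of type $m$ in $\F_q^l$ and the sum
$\sum_{w\in W_m}q^{\inv(w)}$ are both equal to $\qm{l}{m}$.
\end{lemma}

\begin{proof}
The group $\GL_l(\F_q)$, of order $q^{l(l-1)/2}(q)_l$, acts transitively
on the flags with stabilizers of order $q^{l(l-1)/2}\prod_j(q)_{m_j}$.
For the sum, the case $l=0$ is trivial. If $l>0$, sorting the words by
their first letter $j$ gives, by induction,
$$
\sum_{w\in W_m}q^{\inv(w)}=\qm{l}{m}\sum_{j=1}^d
q^{m_1+\dots+m_{j-1}}\,\frac{q^{m_j}-1}{q^l-1},
$$
and the last sum telescopes to $1$.
\end{proof}

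\begin{definition}
Let $\w=(w_1,\dots,w_k)\in W_\m:=W_{m^1}\times\dots\times W_{m^k}$. The
\emph{inversion graph} $K_\w$ is the multigraph on $[r]$ with one edge
$ab$ for each inversion $a<b$ of each $w_i$. We write $K\subset K_\w$
for a subgraph with vertex set $[r]$, and $e(K)$, $c(K)$ for its numbers
of edges and of components. Put
$$
R_\w(q):=\sum_{K\subset K_\w,\ c(K)=1}(q-1)^{e(K)-r+1}.
$$
\end{definition}

\begin{remark}\label{perms}
In \cite{GLV} words are written as permutations. Cut $[r]$ into
consecutive intervals of lengths $m_1,\dots,m_d$, and replace the
letters $j$ of a word, from left to right, by the elements of the $j$-th
interval. This preserves inversions and identifies $W_m$ with the
permutations whose inverse increases on each interval. The index set
$S_{\tilde\muhat}$ of \cite{GLV} is thus our $W_\m$ for
$m^i=(\mu^i_{s_i+1},\dots,\mu^i_1,r-|\mu^i|)$, with the same graphs
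$K_\w$ and polynomials $R_\w$.
\end{remark}

\subsection{Counting split flags}\label{count}
A \emph{coloring} $\chi\colon[r]\to[n]$ gives a decomposition
$\kappa^r=L_1\oplus\dots\oplus L_n$, where $L_\gamma$ is spanned by the
$\epsilon_a$ with $\chi(a)=\gamma$. We say that $\chi$ \emph{splits} a
flag, or a tuple of flags, if each of its subspaces is the sum of its
intersections with the $L_\gamma$. An edge or inversion $ab$ is
\emph{monochromatic} if $\chi(a)=\chi(b)$.

\begin{proposition}\label{potts}
We have the identity of polynomials in $x$
\begin{equation}\label{eq:potts}
\sum_{F\in\calF_\m}x^{c(F)}
=\sum_{\w\in W_\m}\ \sum_{K\subset K_\w}(q-1)^{e(K)}x^{c(K)}.
\end{equation}
Neither side changes when the entries of any $m^i$ are permuted.
\end{proposition}

\begin{proof}
Fix a coloring $\chi\colon[r]\to[n]$ and put $r_\gamma=\dim L_\gamma$. A
flag split by $\chi$ amounts to a flag in each $L_\gamma$. In the same
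way, a word amounts to a subword on each color class, and its
monochromatic inversions are the inversions of these subwords. Write
$\inv_\chi(w)$ for their number. Lemma \ref{multinomial} gives
\begin{equation}\label{eq:key}
\#\{\text{flags of type $m$ split by }\chi\}
=\sum_{\nu^1+\dots+\nu^n=m}\ \prod_{\gamma=1}^n\qm{r_\gamma}{\nu^\gamma}
=\sum_{w\in W_m}q^{\inv_\chi(w)},
\end{equation}
where $\nu^\gamma$ runs over compositions of $r_\gamma$ with as many
entries as $m$. Multiply these identities for $m=m^1,\dots,m^k$ and sum
over $\chi$. We get
\begin{equation}\label{eq:pairs}
\#\{(\chi,F)\mid\chi\text{ splits }F\in\calF_\m\}
=\sum_{\w\in W_\m}\sum_\chi q^{\inv_\chi(\w)},
\end{equation}
where $\inv_\chi(\w)$ is the number of monochromatic edges of $K_\w$.

Now $\chi$ splits $F$ if and only if the projections onto the $L_\gamma$
lie in $D(F)$. By Lemma \ref{algebra} this means that $\chi$ is constant
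on the components of $F$. So the left side of \eqref{eq:pairs} is
$\sum_Fn^{c(F)}$.

By the binomial theorem, $q^{\inv_\chi(\w)}$ is the sum of
$(q-1)^{e(K)}$ over the $K\subset K_\w$ all of whose edges are
monochromatic. This means that $\chi$ is constant on the components of
$K$. So the right side of \eqref{eq:pairs} is
$\sum_\w\sum_K(q-1)^{e(K)}n^{c(K)}$.

Thus \eqref{eq:potts} holds at every positive integer $x=n$, and hence
identically. The last assertion follows because the middle term of
\eqref{eq:key} is symmetric in the entries of $m$.
\end{proof}

In view of Remark \ref{perms}, the following result includes the
formulas of \cite[Theorems 3.14 and 3.15]{GLV}.

\begin{theorem}\label{main}
For each $i$, let $m^i$ be any rearrangement of $\tilde\mu^i$. Then
$$
A_{\Gamma,\bv_\muhat}(q)=E^T_\m(q)=\sum_{\w\in W_\m}R_\w(q).
$$
\end{theorem}

\begin{proof}
Take the coefficient of $x$ in \eqref{eq:potts} and divide by
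$(q-1)^{r-1}$. By \eqref{eq:orbits} this is the second equality. The
symmetry in Proposition \ref{potts} gives
$E^T_\m(q)=E^T_{\tilde\muhat}(q)$, which is $A_{\Gamma,\bv_\muhat}(q)$
by Proposition \ref{dictionary}.
\end{proof}

As in \cite{GLV}, Kac's general results \cite{kac} now apply to the
polynomial $E^T_\m$: it is non-zero exactly when $\bv_\muhat$ is a root,
and equal to $1$ exactly when $\bv_\muhat$ is a real root.

\subsection{Schubert cells and Tutte polynomials}\label{cells}
Although Theorem \ref{main} needed no cells, the same count interprets
each term $R_\w$. Say that a vector \emph{starts at} $a$ if its first
non-zero coordinate is the $a$-th. The \emph{word} $w$ of a flag
$(F_j)$ in $\kappa^r$ is defined by
$$
w(a)>j\iff\text{some vector of $F_j$ starts at $a$}.
$$
The vectors of $F_j$ start at exactly $\dim F_j$ positions, so a flag of
type $m$ has its word in $W_m$. The word records the dimensions of the
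spaces $F_j\cap\langle\epsilon_a,\dots,\epsilon_r\rangle$. Hence the set
$X_\w\subset\calF_\m$ of tuples with words $\w$ is a product of Schubert
cells, and is stable under $T$.

The Tutte polynomial of $K_\w$ is
$$
\mathsf{T}_{K_\w}(x,y)=\sum_{K\subset K_\w}
(x-1)^{c(K)-c(K_\w)}(y-1)^{e(K)+c(K)-r}.
$$

\begin{theorem}\label{cellwise}
For $\w\in W_\m$ we have
$$
\sum_{F\in X_\w/T}z^{c(F)}=z^{c(K_\w)}\,\mathsf{T}_{K_\w}(1+z,q).
$$
In particular, $X_\w$ contains $R_\w(q)$ orbits with stabilizer $Z_r$.
For $\m=\tilde\muhat$, this is the number of isomorphism classes of
absolutely indecomposable $M(F)$ with $F\in X_\w$.
\end{theorem}

\begin{proof}
There are $q^{\inv(w)}$ flags $(F_j)$ with word $w$, by induction on
$r$. Indeed, let $H=\langle\epsilon_2,\dots,\epsilon_r\rangle$. The flag
$F'_j=F_j\cap H$ has word $w(2)\cdots w(r)$, and
$$
F_j=F'_j\oplus\kappa(\epsilon_1+h)\quad(j<w(1)),\qquad
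F_j=F'_j\quad(j\geq w(1)),
$$
where $h\in H$ is arbitrary and is determined modulo $F'_{w(1)-1}$. The
codimension of this subspace in $H$ is the number of $b>1$ with
$w(b)<w(1)$, as required.

If $\chi$ splits $(F_j)$ and a vector of $F_j$ starts at $a$, then its
projection to $L_{\chi(a)}$ lies in $F_j$ and also starts at $a$. So the
words of the flags induced in the $L_\gamma$ are the subwords of $w$ on
the color classes, and $\chi$ splits exactly $q^{\inv_\chi(w)}$ flags
with word $w$. Using this in place of \eqref{eq:key}, the proof of
Proposition \ref{potts} gives
$$
\sum_{F\in X_\w}x^{c(F)}=\sum_{K\subset K_\w}(q-1)^{e(K)}x^{c(K)}.
$$
The orbit of $F$ has $(q-1)^{r-c(F)}$ points, so the formula follows on
putting $x=(q-1)z$ and dividing by $(q-1)^r$. For the rest, take the
coefficient of $z$ and apply Proposition \ref{dictionary}.
\end{proof}

The last assertion is \cite[Theorem 3.13]{GLV}, up to the convention for
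ordering the blocks. A relation between torus orbits and the whole Tutte
polynomial was announced in \cite[\S1.3]{GLV}.

If $K_\w$ is disconnected then $R_\w=0$. Otherwise
$R_\w(q)=\mathsf{T}_{K_\w}(1,q)$, which counts the spanning trees of
$K_\w$ by external activity \cite{tutte}. This is how positivity is
deduced from Theorem \ref{main} in \cite[\S3.3]{GLV}.

\section{Examples}

\subsection{Complete flags in dimension three}
Take $k=1$, $r=3$ and $\mu=(1,1)$, so that $\tilde\mu=(1,1,1)$. Of the
six inversion graphs, one has no edge, two have one edge, two are paths
and one is a triangle. The right side of \eqref{eq:potts} is
$$
6x^3+9(q-1)x^2+(q+4)(q-1)^2x.
$$
We read off $6$ fixed points, $9$ one-dimensional orbits, and
$A_{\Gamma,\bv_\mu}(q)=q+4$. At $x=1$ we recover the total number
$(q+1)(q^2+q+1)$ of flags.

\subsection{Reordering the blocks}
Take $k=1$, $r=4$ and $\mu=(1,1)$, as in \cite[\S4.4]{GLV}. Here are the
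words with connected inversion graph for two arrangements of
$\tilde\mu$.
$$
\begin{array}{c|c|c}
R_w & m=(1,1,2) & m=(1,2,1)\\
\hline
1 & 2331,\ 3132 & 2231,\ 2312,\ 3122\\
q+2 & 3231 & 2321,\ 3212\\
q+3 & 3312 & \\
q^2+3q+4 & 3321 & 3221
\end{array}
$$
The two families of graphs differ, but both sums equal $q^2+5q+11$.

\section{Generating functions}\label{gf}

The generating function of \cite[Theorem 5.2]{GLV} is derived there from
a series in Hall--Littlewood functions. It too follows from
\S\ref{count}. Let $\y_1,\dots,\y_k$ be sets of variables, let
$H_l(\y)=\sum_{|m|=l}\qm{l}{m}\y^m$ be the Rogers--Szeg\H{o} function,
and put
$$
Q:=\sum_{l\geq0}H_l(\y_1)\cdots H_l(\y_k)\,\frac{u^l}{l!}.
$$

\begin{corollary}
The coefficient of $\y_1^{\tilde\mu^1}\cdots\y_k^{\tilde\mu^k}u^r/r!$ in
$\log Q$ is $(q-1)^{r-1}A_{\Gamma,\bv_\muhat}(q)$.
\end{corollary}

\begin{proof}
There are $r!/(r_1!\cdots r_n!)$ colorings with classes of sizes
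$r_1,\dots,r_n$. So by \eqref{eq:key} the corresponding coefficient of
$Q^n=\exp(n\log Q)$ counts the pairs $(\chi,F)$ in which $\chi$ splits
$F\in\calF_{\tilde\muhat}$. It therefore equals $\sum_Fn^{c(F)}$.
Compare the terms linear in $n$, and use \eqref{eq:orbits} and
Proposition \ref{dictionary}.
\end{proof}

\end{document}
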